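\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shifted cocycles and intersection numbers]
{Shifted quandle cocycles and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shifting map of Hashimoto and Tanaka turns a quandle $2$-cocycle $\phi$
into a $3$-cocycle $\sigma^\sharp\phi$.
They proved that the shadow invariant of $\sigma^\sharp\phi$ equals the
cocycle invariant of $\phi$ for classical links, and that the cocycle
invariant of $\sigma^\sharp\phi$ is trivial for surface links.
We give one short proof of both theorems.
The cocycle $\phi$ makes the edges of a colored diagram into a $1$-cycle,
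and each theorem says that this cycle has intersection number zero with
the diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quandle $X$ \cite{Joy,Mat} can be used to color diagrams of oriented
classical links $L \subset \R^3$ and oriented surface links
$\mathcal{L} \subset \R^4$.
When $X$ is finite, cocycles with values in an abelian group $A$ refine the
number of colorings to an element of the group ring $\Z[A]$.
A $2$-cocycle $\phi$ gives the \textit{quandle cocycle invariant}
$\Phi_\phi(L)$, and a $3$-cocycle $\theta$ gives both the quandle cocycle
invariant $\Phi_\theta(\mathcal{L})$ and the
\textit{shadow cocycle invariants} $\Phi_\theta^{x_0}(L)$, $x_0 \in X$;
see \cite{CJKLS,CKS}.

Hashimoto and Tanaka \cite{HT} associated with a $2$-cocycle $\phi$ the
shifted $3$-cocycle
\begin{equation}\label{eq:shift}
\sigma^\sharp\phi(x,y,z) = \phi(y,z) - \phi(x,z) + \phi(x,y)
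\end{equation}
and determined its invariants.
We reprove their two main theorems, in which $X$ is any finite quandle,
$A$ any abelian group and $\phi \colon X^2 \to A$ any $2$-cocycle.

\begin{theorem}[{\cite[Theorem 1.1]{HT}}]\label{thm:classical}
Every oriented classical link $L$ satisfies
\[
\Phi_{\sigma^\sharp\phi}^{x_0}(L) = \Phi_\phi(L)
\quad \text{for all } x_0 \in X .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HT}}]\label{thm:surface}
Every oriented surface link $\mathcal{L}$ satisfies
\[
\Phi_{\sigma^\sharp\phi}(\mathcal{L})
= |\mathrm{Col}_X(\mathcal{L})| \cdot 0_A ,
\]
where $|\mathrm{Col}_X(\mathcal{L})|$ is its number of $X$-colorings.
\end{theorem}

The proof in \cite{HT}, which is the only one we know of, uses quandle
homology with coefficients in several $X$-sets, a duality for generalized
cocycle invariants, and three chain homotopies.
None of these is needed here.
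We weight the edges of a colored diagram by $\phi$, obtain a $1$-cycle, and
push it slightly off the diagram.
It then meets the diagram three times near each triple point, once for each
term of \eqref{eq:shift}, and twice near each crossing, once for each of
the last two terms.
Both theorems follow because a loop in Euclidean space crosses a closed
oriented hypersurface algebraically zero times.

Pushing off double curves and counting intersections is not a new device.
Carter, Jelsovsky, Kamada, Langford and Saito used it to find relations among
triple linking numbers \cite[Section~9 of the arXiv version]{CJKLS}, which
is the case of a trivial quandle.
What we add is that the device works with the weights given by any
$2$-cocycle, that it works for shadow colored classical diagrams, and that
it produces exactly \eqref{eq:shift}.
Its algebraic counterpart is Clauwens's formula \cite[Section~2]{Cla}, by
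which the shift is, up to sign, the cup product with the constant
$1$-cocycle.
Finally, Hashimoto and Tanaka say that their chain homotopies translate a
diagrammatic idea of Katsumi Ishikawa.
That idea is not described in \cite{HT}, and it may overlap with the
argument below.

Section~\ref{sec:inv} recalls the definitions, and Section~\ref{sec:proof}
contains the proof.

\section{Cocycle invariants}\label{sec:inv}

Everything in this section is standard; see \cite{CS} for diagrams and
\cite{CJKLS,CKS} for the invariants.

\subsection{Cocycles and colorings}
A \textit{quandle} is a set $X$ with an operation $*$ such that $x*x=x$,
each map $x \mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$.
A \textit{$2$-cocycle} is a map $\phi \colon X^2 \to A$ with $\phi(x,x)=0$
and
\begin{equation}\label{eq:cocycle}
\phi(x,y) - \phi(x,z) = \phi(x*z,y*z) - \phi(x*y,z).
\end{equation}

Let $D$ be a diagram of an oriented classical link in the plane, or of an
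oriented surface link in $3$-space.
The orientation gives each arc or sheet a normal vector; for an arc, we take
the basis (tangent, normal) to be positive.
We say that the normal points from \textit{behind} the arc or sheet to its
\textit{front}.

A \textit{coloring} labels the arcs or sheets by elements of $X$, so that a
lower one with color $a$ behind an upper one of color $b$ continues with
color $a*b$ in front of it.
A \textit{shadow coloring} also labels the complementary regions, by the
same rule: if $a$ is behind $b$, then $a*b$ is in front.
Each coloring extends to a unique shadow coloring with a given color $x_0$ on
the unbounded region.

\subsection{The invariants}
A \textit{vertex} of $D$ is a crossing or a triple point.
Its sign $\eps$ is $+1$ if the normals there, listed from top to bottom, form
a positive basis, and is $-1$ otherwise.
One of the local regions at a vertex lies behind all its arcs or sheets, and
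determines a triple $(x,y,z)$ as follows.
\begin{itemize}
\item
At a triple point, $x,y,z$ are the colors of the bottom, middle and top
sheets facing this region.
\item
At a crossing, $x$ is the color of the region itself, and $y,z$ are the
colors of the under and over arcs facing it.
\end{itemize}
In a sum over vertices $\tau$, the symbols $\eps,x,y,z$ refer to $\tau$.
Writing $[a]$ for $a \in A$ as a basis element of $\Z[A]$, the invariants are
\begin{gather*}
\Phi_\phi(L) = \sum_c \Bigl[ \sum_\tau \eps\,\phi(y,z) \Bigr], \qquad
\Phi_\theta^{x_0}(L) = \sum_c \Bigl[ \sum_\tau \eps\,\theta(x,y,z) \Bigr], \\
\Phi_\theta(\mathcal{L}) = \sum_c \Bigl[ \sum_\tau \eps\,\theta(x,y,z) \Bigr].
\end{gather*}
Here $c$ runs over the colorings of $D$, extended to the regions using $x_0$
in the second formula.
In \cite{HT} the inner sums are written as pairings with a fundamental
class.
That class is defined as the signed sum of the vertices
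\cite[Appendix~A]{HT}, so the invariants are the same.

\section{Proof}\label{sec:proof}

Fix a $2$-cocycle $\phi$, and let $D$ be either a shadow colored classical
diagram or a colored surface diagram.

\subsection{A cycle in the diagram}
The \textit{edges} of $D$ are obtained by cutting the projected curve at its
crossings, or the double point set at its triple points and branch points.
Each edge $e$ has an orientation and a pair of colors $(a_e,b_e)$.
\begin{itemize}
\item
In a classical diagram, $e$ is oriented as the link, $b_e$ is its color,
and $a_e$ is the color of the region behind it.
\item
In a surface diagram, $e$ is oriented so that (upper normal, lower normal,
tangent) is positive, $b_e$ is the color of the upper sheet, and $a_e$ is the
color of the lower sheet behind the upper one.
\end{itemize}
Define a $1$-chain with coefficients in $A$ by
\[
\Gamma = \sum_e \phi(a_e,b_e)\, e .
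\]
At a branch point the upper and lower sheets are joined, so an edge ending
there has $a_e=b_e$ and weight $0$.
We discard these edges.

Near a triple point, take coordinates $(u_1,u_2,u_3)$ in which the bottom,
middle and top sheets are $u_1=0$, $u_2=0$ and $u_3=0$, and their normals are
the coordinate vectors $v_1,v_2,v_3$.
The bases $(v_3,v_2,v_1)$, $(v_3,v_1,v_2)$, $(v_2,v_1,v_3)$ have signs
$\eps,-\eps,\eps$.
Together with the coloring rule, this gives the orientations and weights of
the six half-axes:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{axis} & \text{orientation} & \text{negative half} & \text{positive half} \\ \hline
u_1 & +\eps\, v_1 & \phi(y,z) & \phi(y,z) \\
u_2 & -\eps\, v_2 & \phi(x,z) & \phi(x*y,z) \\
u_3 & +\eps\, v_3 & \phi(x,y) & \phi(x*z,y*z)
\end{array}
\end{equation}
Near a crossing, take coordinates $(u_2,u_3)$ in which the under and over
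arcs are $u_2=0$ and $u_3=0$, with normals $v_2$ and $v_3$.
The bases $(v_2,v_3)$, $(v_3,v_2)$ have signs $-\eps,\eps$, and the four
half-axes are described by the same table without its first row.

\begin{lem}\label{lem:cycle}
The chain $\Gamma$ is a cycle.
\end{lem}

\begin{proof}
The first row of \eqref{eq:table} contributes nothing to $\partial\Gamma$.
Hence a vertex of either kind appears in $\partial\Gamma$ with coefficient
\[
-\eps\bigl(\phi(x,z)-\phi(x*y,z)\bigr)
+\eps\bigl(\phi(x,y)-\phi(x*z,y*z)\bigr),
\]
which is zero by \eqref{eq:cocycle}.
\end{proof}

\subsection{Intersection with the diagram}
We use one topological fact.
\textit{A loop that meets $D$ transversely, at nonsingular points only,
crosses it as often from behind as from the front.}
Indeed, $D$ is the image of a closed oriented manifold, oriented
intersection numbers are homotopy invariant \cite[Chapter~3, \S3]{GP}, and
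the loop can be translated away from $D$.
A $1$-cycle with coefficients in $A$ on a finite graph is an $A$-linear
combination of loops, so it too has intersection number zero with $D$.

\begin{prop}\label{prop:count}
We have
\begin{align}
\sum_\tau \eps\bigl(-\phi(x,z)+\phi(x,y)\bigr) &= 0
&&\text{for a classical diagram,} \label{eq:classical} \\
\sum_\tau \eps\bigl(\phi(y,z)-\phi(x,z)+\phi(x,y)\bigr) &= 0
&&\text{for a surface diagram.} \label{eq:surface}
\end{align}
\end{prop}

\begin{proof}
Push $\Gamma$ slightly to the front, as follows.
Near each vertex, add a small $\delta>0$ to every coordinate.
This puts each half-axis in front of the arc, or of both sheets, that
contained it.
Continue along the rest of each edge by a parallel copy on that same side.
The result $\Gamma'$ is a cycle by Lemma~\ref{lem:cycle}, and it misses $D$
away from the vertices.

Near a vertex, the translated $u_i$-axis has all its other coordinates equal
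to $\delta$.
It therefore meets $D$ exactly once, at $u_i=0$, where the normal of $D$ is
$v_i$.
This point comes from the point $u_i=-\delta$ on the negative half of the
axis.
Its sign and weight are thus given by the second and third columns of
\eqref{eq:table}.
So the left side of \eqref{eq:classical} or \eqref{eq:surface} is the
intersection number of $\Gamma'$ with $D$, which is zero.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:classical} and~\ref{thm:surface}}
By \eqref{eq:shift}, Equation~\eqref{eq:classical} says that
\[
\sum_\tau \eps\,\sigma^\sharp\phi(x,y,z) = \sum_\tau \eps\,\phi(y,z)
\]
for every shadow coloring of a classical diagram.
Equation~\eqref{eq:surface} says that
\[
\sum_\tau \eps\,\sigma^\sharp\phi(x,y,z) = 0_A
\]
for every coloring of a surface diagram.
Summing over the colorings in $\Z[A]$ gives the two theorems. \qed

\begin{remark}
The two companion results \cite[Theorems~5.3 and~5.5]{HT} follow by changing
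the weights.
For a $1$-cocycle $\kappa$, that is, a map with $\kappa(y*z)=\kappa(y)$,
weight the edges of a classical diagram by $\kappa(b_e)$.
This is a cycle, and the count gives
$\sum_\tau \eps\,(\kappa(y)-\kappa(z))=0$, which is their Theorem~5.5.

For a $3$-cocycle $\theta$, weight the edges of a shadow colored surface
diagram by $\theta(r_e,a_e,b_e)$, where $r_e$ is the color of the region
behind both sheets.
If $r$ is the color of the region behind a triple point, then the
$3$-cocycle conditions $\theta(r,a,a)=0$ and
\begin{multline*}
\theta(r,y,z)-\theta(r,x,z)+\theta(r,x,y) \\
=\theta(r*x,y,z)-\theta(r*y,x*y,z)+\theta(r*z,x*z,y*z)
\end{multline*}
show that this is a cycle.
The left side equals $\sigma^\sharp\theta(r,x,y,z)+\theta(x,y,z)$, and the
count shows that its signed sum vanishes.
This is their Theorem~5.3, since the convention of \cite[Subsection~4.4]{HT}
gives a triple point the shadow weight $-\eps\,\sigma^\sharp\theta(r,x,y,z)$.
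\end{remark}

\begin{remark}
The topological fact we used is equivalent to the existence of the Alexander
numbering of regions, which enters \cite{HT} through the $X$-set $\Z$.
Some such input is necessary.
On a torus, let a meridian cross over a longitude once.
Take $X=\{0,1\}$ with $x*y=x$, color the longitude $1$, and color the
meridian and the region $0$.
The left side of \eqref{eq:classical} is then $\pm\phi(0,1)$, which can be
any element of $A$.
\end{remark}

\end{document}
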